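# A characterization of IP-rigidity sequences

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give necessary and sufficient conditions for an increasing sequence of integers to admit a continuous IP-Dirichlet measure. We also construct such measures without the dissociation hypothesis used for generalized Riesz products. This gives an arithmetic criterion that strictly extends Grivaux's theorem. As applications we find a sharp threshold in terms of common divisors, an optimal form of Grivaux's counterexample, and a zero–one law for random sequences.

## 1. Introduction

Throughout, $(n_k)_{k\ge1}$ is a strictly increasing sequence of positive integers and $\mathbb T=\mathbb R/\mathbb Z$. We write $\langle x\rangle$ for the representative of $x$ in $[-\frac12,\frac12)$, and put $\|x\|=|\langle x\rangle|$ and $\hat\mu(m)=\int e^{2\pi im\theta}d\mu$. The norm of $\ell^p$ is denoted by $|\cdot|_p$.

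Let $\mathcal F$ be the family of non-empty finite subsets of $\mathbb N$, and let $n_F=\sum_{k\in F}n_k$. For a finitely supported integer sequence $c\in\mathbb Z^{(\mathbb N)}$, let $c\cdot n=\sum c_kn_k$.

A probability measure $\sigma$ on $\mathbb T$ is *IP-Dirichlet* if $\hat\sigma(n_F)\to1$ as $\min F\to\infty$. We call $(n_k)$ *IP-rigid* if it admits a continuous IP-Dirichlet measure. Equivalently, $T^{n_F}\to\mathrm{Id}$ as $\min F\to\infty$ for some weakly mixing transformation $T$ [AHL, Prop. 1.2]. The notion was first studied in [BDLR]. Put
$$G_p=\Big\{\theta\in\mathbb T:\sum_k\|n_k\theta\|^p<\infty\Big\}.$$

### Previous results

To my knowledge, the strongest known results are those of Aaronson, Hosseini and Lemańczyk [AHL] and of Grivaux [G].

1. If $G_1$ is uncountable, then $(n_k)$ is IP-rigid. If $(n_k)$ is IP-rigid, then $G_2$ is uncountable [AHL, Prop. 1, Thm. 2]. The first implication cannot be reversed [AHL], and neither can the second [G, Thm. 1.5].

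2. **Grivaux's theorem** [G, Thm. 1.4, as restated in §4 there]. Suppose that $S\subset\mathbb N$ is infinite, $\sum_{k\in S}(n_k/n_{k+1})^2<\infty$, and $n_k\mid n_{k+1}$ for $k\notin S$. Then $(n_k)$ is IP-rigid.

3. Grivaux deduces this from a **block criterion** [G, Prop. 4.1]. Suppose the sequence is cut into consecutive finite blocks, where the $l$-th block has sum $s_l$ and consists of multiples of its first term $p_l$. If $\sum(s_l/p_{l+1})^2<\infty$, then $(n_k)$ is IP-rigid.

4. Necessary and sufficient conditions are known for three special families: divisibility chains, continued fraction denominators, and the Erdős–Taylor sequences $n_{k+1}=a_kn_k+1$ [AHL, Props. 3, 4].

### New results

A *packing* is a function $w:\mathcal F\to[0,\infty)$ with $\sum_{F\ni k}w(F)\le1$ for every $k$. Put
$$E_w(\theta)=\sum_Fw(F)\|n_F\theta\|^2,\qquad G(w)=\{\theta:E_w(\theta)<\infty\}.$$
The packing with weight $1$ on each singleton gives $G(w)=G_2$.

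**Theorem A.** *Assume $\gcd(n_1,n_2,\dots)=1$. The following are equivalent.*

- **(a)** *$(n_k)$ is IP-rigid.*
- **(b)** *There are a continuous probability measure $\sigma$ and numbers $\alpha_k\ge0$ with $\sum\alpha_k<\infty$ such that*
$$\int\|(c\cdot n)\theta\|^2\,d\sigma(\theta)\le\sum_k\alpha_kc_k^2\qquad\text{for all }c\in\mathbb Z^{(\mathbb N)}.$$
- **(c)** *$G(w)$ is uncountable for every packing $w$.*
- **(d)** *$\inf_{\theta\ne0}E_w(\theta)=0$ for every packing $w$.*
- **(e)** *$\{n_F:F\in\mathcal F\}$ is not a Kazhdan set. That is, for every $\varepsilon>0$ there is a probability measure $\mu$ with $\mu(\{0\})=0$ and $\sup_F|1-\hat\mu(n_F)|<\varepsilon$.*

Dividing the sequence by its gcd $d$ does not affect (a), (b) or (c), because $\theta\mapsto d\theta$ is finite-to-one and has a Borel section. So these three conditions are equivalent for every sequence.

Condition (c) closes the gap in item 1 above. The analogue of (e)⇒(a) for ordinary rigidity is false: Badea, Grivaux and Matheron showed that rigidity sequences are non-Kazhdan, but not conversely [BGM].

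The second theorem is arithmetic. Say that a subset of $\mathbb Z$ *has long gaps* if it misses arbitrarily long intervals. For an unconditionally convergent series $\sum v_k$ in real $\ell^2$, put
$$D_p(v)=\Big\{c\cdot n:\ c\in\mathbb Z^{(\mathbb N)},\ \Big|\sum c_kv_k\Big|_p\le1\Big\}.$$

**Theorem B.** *If $D_\infty(v)$ has long gaps for some such $v$, then $(n_k)$ is IP-rigid. If $(n_k)$ is IP-rigid, then $D_2(v)$ has long gaps for some such $v$.*

*In particular, $(n_k)$ is IP-rigid if there are reals $m_k>0$ with $\sum m_k^{-2}<\infty$ such that*
$$D(m)=\{c\cdot n:\ c\in\mathbb Z^{(\mathbb N)},\ |c_k|\le m_k\text{ for all }k\}$$
*has long gaps.*

No uniqueness of the representations $c\cdot n$ is required. Theorem B contains the sufficient conditions in items 1–3 (see §3), and it is strictly stronger than all of them together (see §6). Its first application extends Grivaux's theorem directly.

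**Theorem C.** *Let $S$ be infinite with $\sum_{k\in S}(n_k/n_{k+1})^2<\infty$. Suppose that for each $k\notin S$, $k\ge2$, there is an integer $b_k$ with*
$$n_{k+1}\equiv b_kn_{k-1}\pmod{n_k}.$$
*Put $b_k=0$ for all other $k$, and let $\rho_k=\max(1,|b_k|)\,n_k/n_{k+1}$. Suppose there are $C\ge1$ and $0<\rho<1$ with $\rho_i\cdots\rho_{j-1}\le C\rho^{j-i}$ for all $i<j$. Then $(n_k)$ is IP-rigid.*

The last hypothesis is automatic when all $b_k\in\{0,1\}$, since then $n_{k+1}\ge2n_{k-1}$ for large $k$. Grivaux's hypothesis is the case $b_k=0$. The case $b_k=1$ includes continued fraction denominators with unbounded partial quotients.

**Theorem D.** *Let $d_K=\gcd\{n_k:k>K\}$. If $\limsup_K d_K^{1/K}/\sqrt K=\infty$, then $(n_k)$ is IP-rigid. No finite lower bound on this limsup suffices.*

For example, every increasing sequence with $k!\mid n_k$ is IP-rigid.

**Theorem E.** *Let $(a_k)$ be an unbounded sequence of integers $\ge2$ with $\sum a_k^{-2}=\infty$. There is a sequence with $a_k\le n_{k+1}/n_k\le a_k+1$ for all $k$ which is not IP-rigid, although $\bigcap_{p>1}G_p$ is uncountable.*

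This strengthens [G, Thm. 1.5] and is optimal in three respects. By item 1, $p=1$ cannot be included. By item 2, the series must diverge. Finally, $G_2$ is countable when the ratios are bounded, by a theorem of Eggleston (see [AHL, §2]).

**Theorem F.** *Let $N_k$ be positive integers with $N_{k+1}\ge2N_k$. Choose the $n_k$ independently and uniformly among the integers of $[N_k,2N_k)$, and put $\beta_k=\sup_{j\ge k}N_j^{-1/j}$. Then*
$$\mathbb P\big((n_k)\text{ is IP-rigid}\big)=\begin{cases}1&\text{if }\sum\beta_k^2<\infty,\\0&\text{if }\sum\beta_k^2=\infty.\end{cases}$$
*Moreover, if $p\ge1$ and $\sum\beta_k^p=\infty$, then $G_p=\{0\}$ almost surely.*

**Sources of the methods.** Lemma 1 is a form of the classical factorization theorems of Grothendieck, Nikishin and Maurey (see [N], [M], [Ø]); a proof is included for completeness. The first step of Lemma 2 is Grivaux's averaging argument [G, §2]. The construction in §3 uses Hellinger integrals as in Kakutani [K]. Its cosine window is the continuous version of the kernel in [G, §3], and the passage to invariant sets is akin to the Mackey ranges of [AHL, §4]. The groups $G(w)$ are $H_2$-type groups, as studied in [HMP].

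## 2. Proof of Theorem A

For every probability measure $\mu$ on $\mathbb T$,
$$8\int\|m\theta\|^2d\mu\le|1-\hat\mu(m)|\le2\pi\int\|m\theta\|\,d\mu .$$
Hence, if one of these three quantities is small, so are the other two.

Let $U$ be the set of finitely supported real sequences $t$ with $|t|_\infty\le1$. We write $t\cdot x=\sum t_kx_k$.

**Lemma 1.** *Let $x_1,x_2,\dots$ be bounded real measurable functions on a probability space $(\Omega,\mu)$, and let $R>0$. Suppose $\mu(|t\cdot x|>R)\le\frac14$ for all $t\in U$. Then there are a probability measure $\nu\ll\mu$ and numbers $\alpha_k\ge0$ with $\sum\alpha_k\le C_0R^2$ such that*
$$\int(t\cdot x)^2d\nu\le\sum\alpha_kt_k^2$$
*for all finitely supported $t$. The constant $C_0$ is absolute.*

*Proof.* By scaling, assume $R=1$.

*Step 1.* Call a set $B$ of positive measure *bad* if some $t\in U$ satisfies $\mu(B)|t\cdot x|>1$ on $B$. Take a maximal disjoint family of bad sets $B_i$, with witnesses $t^i$. This family is countable.

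For a finite subfamily and random signs, $\tau=\sum\pm\mu(B_i)t^i$ belongs to $U$. At each point of these $B_i$ we have $|\tau\cdot x|>1$ with probability at least $\frac12$. By Fubini's theorem, $\mu(\bigcup B_i)\le\frac12$.

Let $A=\Omega\setminus\bigcup B_i$. Maximality gives $\mu(A\cap\{|t\cdot x|>s\})\le1/s$ for $t\in U$ and $s>0$. Therefore
$$\int_A|t\cdot x|^{1/2}d\mu\le2\qquad(t\in U).\tag{1}$$

*Step 2.* Fix $N$. Let $M<\infty$ be the supremum of $\int_A|\sum_{k\le N}x_ku_k|^{1/2}d\mu$ over all vectors $u_k$ of norm at most $1$ in a real Hilbert space.

Realize given $u_k$ isometrically as centred, jointly Gaussian variables $g_k$. Write $g_k=g_k'+g_k''$, where $g_k'=g_k1_{|g_k|\le L}$. Then $\mathbb E(g_k'')^2\le3/L^2$. Let $\kappa=\mathbb E|g|^{1/2}$ for a standard Gaussian $g$. Pointwise on $\Omega$,
$$\kappa\Big|\sum x_ku_k\Big|^{1/2}\le\mathbb E\Big|\sum x_kg_k'\Big|^{1/2}+\Big(\mathbb E\Big|\sum x_kg_k''\Big|^2\Big)^{1/4}.$$
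Integrate over $A$. Use (1) for the first term and the definition of $M$ for the second. This gives
$$\kappa M\le2\sqrt L+(\sqrt3/L)^{1/2}M.$$
Taking $L$ large, we get $M\le M_0$ for an absolute constant $M_0$.

Put $M_1=(4M_0)^4$ and $\mathbf x=(x_1,\dots,x_N)^T$. Let $\Gamma$ be a positive semidefinite $N\times N$ matrix with diagonal entries at most $1$. It is the Gram matrix of some $u_k$, so Markov's inequality gives
$$\mu(\mathbf x^T\Gamma\mathbf x\le M_1)\ge\tfrac14.\tag{2}$$

*Step 3.* Let $\mathcal K$ be the set of pairs $(h,\alpha)$ with $0\le h\le1$, $\int h\,d\mu\ge\frac14$, $\alpha_k\ge0$ and $\sum\alpha_k\le M_1$. It is convex. It is compact for the weak topology of $L^2(\mu)$ in $h$ and pointwise convergence in $\alpha$.

We claim that for some pair in $\mathcal K$ the matrix
$$\operatorname{diag}(\alpha_1,\dots,\alpha_N)-\int h\,\mathbf x\mathbf x^Td\mu$$
is positive semidefinite. Otherwise, separate the compact convex set of these matrices from the positive semidefinite cone. This gives a positive semidefinite $\Gamma\neq0$ with
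$$\sum_{k\le N}\alpha_k\Gamma_{kk}<\int h\,\mathbf x^T\Gamma\mathbf x\,d\mu\qquad\text{for all }(h,\alpha)\in\mathcal K.$$
Normalize so that $\max_k\Gamma_{kk}=1$. The left side can then be made equal to $M_1$. Taking for $h$ the indicator of the set in (2) gives a contradiction.

By compactness, a single pair $(h,\alpha)$ works for all $N$. Take $\nu=h\mu/\int h\,d\mu$ and replace $\alpha$ by $4\alpha$. ∎

The next lemma passes from sums modulo one to real sums.

**Lemma 2.** *Let $\mu$ be a probability measure on $\mathbb T$ with $\int\|n_F\theta\|\,d\mu\le\varepsilon\le1$ for all $F\in\mathcal F$. Put $x_k(\theta)=\langle n_k\theta\rangle$. Then*
$$\int\min(1,|t\cdot x|)\,d\mu\le80\sqrt\varepsilon\qquad(t\in U).$$

*Proof.* Averaging $\hat\mu(n_F)$ over all $F\subset\{1,\dots,N\}$ gives
$$\int\prod_{k\le N}\cos(\pi x_k)\,d\mu\ge1-2\pi\varepsilon .$$
Let $r=(\sum x_k^2)^{1/2}\in[0,\infty]$. Since $\cos y\le e^{-y^2/2}$ for $|y|\le\pi/2$, we get
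$$\tfrac12\int\min(1,r^2)\,d\mu\le\int(1-e^{-\pi^2r^2/2})\,d\mu\le2\pi\varepsilon.$$
Thus $\int\min(1,r)\,d\mu\le4\sqrt\varepsilon$.

Suppose first that all $t_k\ge0$. For $u\in[0,1]$, form a random finite set $F$ by including each $k$ independently with probability $ut_k$. For fixed $\theta$, the variable $\sum_{k\in F}x_k$ is congruent to $n_F\theta$ modulo $1$. It has mean $u\,t\cdot x$ and variance at most $r^2$. Hence
$$\|u\,t\cdot x\|\le\mathbb E\|n_F\theta\|+\min(1,r).$$

For real $y$ we have $\int_0^1\|uy\|\,du\ge\frac18\min(1,|y|)$. Integrating the previous inequality in $u$ and $\theta$ therefore gives
$$\int\min(1,|t\cdot x|)\,d\mu\le8(\varepsilon+4\sqrt\varepsilon)\le40\sqrt\varepsilon.$$
For general $t$, split into positive and negative parts. ∎

**(a)⇒(e).** Let $\sigma$ be continuous and IP-Dirichlet. Given $\varepsilon>0$, choose $K$ with $\int\|n_F\theta\|\,d\sigma\le\varepsilon$ whenever $\min F>K$. Partition $\mathbb T$ into arcs of length at most $\varepsilon/\sum_{k\le K}n_k$.

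Choose an arc $I$ with probability $\sigma(I)$, and then choose $X,X'$ independently with law $\sigma(\cdot\mid I)$. Both have law $\sigma$, and $X\ne X'$ almost surely. Splitting $F$ at $K$ gives $\mathbb E\|n_F(X-X')\|\le3\varepsilon$ for every $F$. The laws of these variables $X-X'$ witness (e).

**(e)⇒(b).** Let $0<\varepsilon\le320^{-2}$. Take $\mu$ as in Lemma 2 with $\mu(\{0\})=0$. Then Lemma 1 applies with $R=320\sqrt\varepsilon$. Note also that $\|(c\cdot n)\theta\|\le|c\cdot x(\theta)|$ for $c\in\mathbb Z^{(\mathbb N)}$.

Taking $\varepsilon$ small enough, we obtain for each $j\ge1$ a probability measure $\nu_j$ with $\nu_j(\{0\})=0$ and
$$\int\|(c\cdot n)\theta\|^2d\nu_j\le\sum_k\alpha^{(j)}_kc_k^2,\qquad\sum_k\alpha^{(j)}_k\le4^{-j}.$$
Since $1=c\cdot n$ for some $c$, we have $\int\|\theta\|\,d\nu_j=O(2^{-j})$.

Let $Y_j\in[-\frac12,\frac12)$ be independent with laws $\frac12(\delta_0+\nu_j)$. Then $Y=\sum Y_j$ converges absolutely almost surely. By Lévy's theorem [L], an almost surely convergent sum of independent real variables has a continuous law if $\prod_j\max_y\mathbb P(Y_j=y)=0$. Here every factor equals $\frac12$. So the law $\sigma$ of $Y$ modulo $1$ is continuous.

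By Cauchy–Schwarz, $\|mY\|^2\le\sum_j2^j\|mY_j\|^2$ for every integer $m$. Thus (b) holds with $\alpha_k=\sum_j2^j\alpha_k^{(j)}$.

**(b)⇒(a) and (b)⇒(c).** We have $\int\|n_F\theta\|^2d\sigma\le\sum_{k\in F}\alpha_k$, which gives (a). For a packing $w$,
$$\int E_w\,d\sigma\le\sum_k\alpha_k\sum_{F\ni k}w(F)<\infty.$$
So the continuous measure $\sigma$ is carried by $G(w)$, which gives (c).

**(c)⇒(d).** The map $\theta\mapsto(\langle n_F\theta\rangle)_F$ sends the uncountable set $G(w)$ into the separable space $\ell^2(\mathcal F,w)$. So there are distinct $\theta,\theta'$ whose images are as close as we like. The squared distance between these images is at least $E_w(\theta-\theta')$.

**(d)⇒(e).** Suppose (e) fails. Then there is $\varepsilon>0$ such that every probability measure $\mu$ with $\mu(\{0\})=0$ satisfies $\int\|n_F\theta\|^2d\mu>\varepsilon^2$ for some $F$.

For each $\delta\in(0,\frac12]$ there is then a finitely supported probability $p$ on $\mathcal F$ with
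$$\sum_Fp(F)\|n_F\theta\|^2>\varepsilon^2\quad\text{on }X_\delta=\{\|\theta\|\ge\delta\}.\tag{3}$$
Indeed, otherwise the convex hull of the functions $\|n_F\theta\|^2$ misses the open convex set $\{f\in C(X_\delta):f>\varepsilon^2\}$. A separating functional is bounded below on the latter set, so it is a positive measure. After normalization it is a probability measure on $X_\delta$ with $\int\|n_F\theta\|^2d\mu\le\varepsilon^2$ for all $F$, a contradiction.

We now assemble these probabilities into one packing. Put $K_{-1}=K_0=0$ and $\delta_0=1$. For $j\ge1$, choose successively:

- $0<\delta_j\le\delta_{j-1}/2$ with $\delta_j\sum_{k\le K_{j-1}}n_k\le\varepsilon/2$;
- a probability $p_j$ satisfying (3) for $\delta_j$;
- $K_j>K_{j-1}$ such that $p_j$ is supported on subsets of $[1,K_j]$.

Let $w_j$ be the image of $p_j$ under $F\mapsto F\cap(K_{j-2},K_j]$, with the empty set discarded. Each $k$ lies in at most two of these intervals, so $w=\frac12\sum_jw_j$ is a packing.

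Given $\theta\ne0$, choose $j\ge1$ with $\delta_j\le\|\theta\|<\delta_{j-1}$. Deleting the indices $k\le K_{j-2}$ from $F$ changes $\|n_F\theta\|$ by at most $\varepsilon/2$. By (3) and Minkowski's inequality, $\sum_Fw_j(F)\|n_F\theta\|^2\ge\varepsilon^2/4$. Thus $E_w(\theta)\ge\varepsilon^2/8$ for all $\theta\neq0$, and (d) fails. ∎

## 3. Proof of Theorem B

The following proposition replaces generalized Riesz products.

**Proposition 3.** *Let $v_k\in\ell^2$, and write $v(c)=\sum c_kv_k$. There is a probability measure $\sigma$ on $\mathbb T$ with $\hat\sigma\ge0$ such that*

- *$\hat\sigma(c\cdot n)\ge1-\frac{\pi^2}{2}|v(c)|_2^2$ for all $c\in\mathbb Z^{(\mathbb N)}$;*
- *$\hat\sigma$ vanishes outside $D_\infty(v)$.*

*Proof.* The Hellinger affinity of two probability measures is
$$\mathcal A(P,P')=\int\sqrt{\frac{dP}{d\lambda}\frac{dP'}{d\lambda}}\,d\lambda,$$
where $\lambda$ is any dominating probability measure. We use two standard properties. The affinity is multiplicative on countable products (Kakutani's formula). It can only increase when both measures are restricted to a sub-σ-algebra, by the conditional Cauchy–Schwarz inequality.

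Let $f(s)=\sqrt2\cos(\pi s)1_{|s|\le1/2}$. Then $\int f^2=1$ and $\int(f')^2=\pi^2$, so
$$\int f(s)f(s-y)\,ds=1-\tfrac12\int|f(s)-f(s-y)|^2ds\ge1-\tfrac{\pi^2}2y^2 .$$
Let $P$ be the product of the measures $f^2ds$ on $\mathbb R^{\mathbb N}$. It is carried by $Q=[-\frac12,\frac12]^{\mathbb N}$. Its translate $P_y$ by $y\in\ell^2$ satisfies
$$\mathcal A(P,P_y)\ge1-\tfrac{\pi^2}2|y|_2^2.\tag{4}$$

Consider the countable group $H=\{v(c):c\cdot n=0\}$, and let $\mathcal I$ be the σ-algebra of $H$-invariant Borel sets. Let $d=\gcd(n_k)$. For $z\in d\mathbb Z$, choose $c$ with $c\cdot n=z$, and let $\pi_z$ be the restriction of $P_{v(c)}$ to $\mathcal I$. It does not depend on the choice of $c$.

The kernel $\mathcal A(\pi_z,\pi_{z'})$ is positive definite, being the Gram matrix of the square roots of the densities with respect to a common dominating measure. Translation by $v(c)$ preserves $\mathcal I$ and sends $\pi_z$ to $\pi_{z+c\cdot n}$. So the kernel depends only on $z-z'$.

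Thus $z\mapsto\mathcal A(\pi_0,\pi_z)$, extended by zero outside $d\mathbb Z$, is positive definite on $\mathbb Z$. By Herglotz's theorem it equals $\hat\sigma$ for a probability measure $\sigma$. The lower bound follows from (4) by restriction to $\mathcal I$.

Finally, $\pi_0$ and $\pi_{c\cdot n}$ are carried by the invariant Borel sets $Q+H$ and $v(c)+Q+H$. If $\hat\sigma(c\cdot n)>0$, these two sets meet. Then $|v(c')|_\infty\le1$ for some $c'$ with $c'\cdot n=c\cdot n$, so $c\cdot n\in D_\infty(v)$. ∎

*Proof of Theorem B.* If $\sum v_k$ converges unconditionally, then $|\sum_{k\in F}v_k|_2\to0$ as $\min F\to\infty$. So the measure $\sigma$ of Proposition 3 is IP-Dirichlet.

Along any sequence of integer intervals $I$ with lengths tending to infinity,
$$\sigma(\{\theta\})=\lim\frac1{|I|}\sum_{z\in I}\hat\sigma(z)e^{-2\pi iz\theta}.$$
Taking for $I$ the gaps of $D_\infty(v)$ shows that $\sigma$ is continuous. The statement about $D(m)$ is the case $v_k=e_k/m_k$, where $(e_k)$ is the standard basis of $\ell^2$.

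For the converse statement, take $\sigma$ and $\alpha$ from Theorem A(b), and put $v_k=2\pi\sqrt{\alpha_k}\,e_k$. For $z\in D_2(v)$,
$$1-\operatorname{Re}\hat\sigma(z)\le2\pi^2\int\|z\theta\|^2d\sigma\le\tfrac12.$$
By Wiener's theorem $D_2(v)$ has density zero, so it has long gaps. ∎

**Theorem B contains the block criterion.** In item 3 we have $p_l/p_{l+1}\to0$. So there is $\eta>0$ with $\eta\sum_{i\le l}p_i\le p_l/3$ for all $l$. For $n_k$ in the $l$-th block, put $v_k=n_ke_l/(\eta p_{l+1})$. The series $\sum v_k$ converges unconditionally.

Each $z\in D_\infty(v)$ is a finite sum $\sum y_i$ with $p_i\mid y_i$ and $|y_i|\le\eta p_{i+1}$. If the last non-zero $y_i$ has $i\ge l$, then $|z|\ge2p_l/3$. Otherwise $|z|\le p_l/3$. This gives long gaps.

**Theorem B contains the $G_1$ criterion.** If $G_1$ is uncountable, separability of $\ell^1$ gives, on taking differences, irrational $\theta_j$ with $\sum_k\|n_k\theta_j\|\le4^{-j}$. Put $v_k=(2^j\langle n_k\theta_j\rangle)_{j\ge1}$, so that $\sum|v_k|_2\le1$. Every $z\in D_\infty(v)$ satisfies $\|z\theta_j\|\le2^{-j}$ for all $j$. Hence $D_\infty(v)$ has density zero.

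## 4. Proof of Theorem C

Write $\gamma_k=n_k/n_{k+1}$. Fix $\lambda\in(\rho,1)$, and put $B=C/(1-\rho/\lambda)$ and $\eta=1/(12B^2)$. Define
$$\frac1{m_k}=\frac1\eta\sum_{s\in S}\gamma_s\lambda^{|k-s|}.$$
By Young's inequality, $\sum m_k^{-2}<\infty$. Moreover $m_j\le\lambda^{-|j-k|}m_k$ for all $j,k$, and $\gamma_sm_s\le\eta$ for $s\in S$. The hypothesis on the $\rho_k$ gives
$$\sum_{j\le k}m_jn_j\le Bm_kn_k,\qquad V_k:=2B\sum_{j>k}\rho_{k+1}\cdots\rho_j\,m_j\le2B^2m_k.$$
Note that $V_{k-1}=\rho_k(2Bm_k+V_k)$.

Take $s\in S$ so large that $m_k\ge1$ for $k\ge s$. Let $z=c\cdot n$ with $|c_k|\le m_k$ for all $k$, and suppose $|z|\le n_{s+1}/2$. Put $T_k=\sum_{j>k}c_jn_j$. For $k>s$,
$$|T_k|\le|z|+Bm_kn_k\le2Bm_kn_k.$$

We show by downward induction that for every $k\ge s$ there are integers $X_k,Y_k$ with
$$T_k=X_kn_{k+1}+Y_kn_k,\qquad|Y_k|\le V_k.$$
This is trivial for large $k$, where $T_k=0$. Suppose it holds for some $k>s$. Then
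$$|X_k|\le\gamma_k(2Bm_k+V_k)\le4B^2\gamma_km_k.$$
If $k\in S$, the right side is at most $\frac13$, so $X_k=0$. Hence, whether or not $k\in S$,
$$T_{k-1}=c_kn_k+T_k\equiv X_kb_kn_{k-1}\pmod{n_k}.$$
Take $Y_{k-1}=X_kb_k$. Then $|Y_{k-1}|\le\rho_k(2Bm_k+V_k)=V_{k-1}$, which completes the induction.

At $k=s$ we obtain
$$|z-X_sn_{s+1}|\le(V_s+Bm_s)n_s\le3B^2\eta\,n_{s+1}=n_{s+1}/4.$$
So $D(m)$ misses the interval $(n_{s+1}/4,\,n_{s+1}/2]$ for all large $s\in S$, and Theorem B applies. ∎

## 5. Proofs of Theorems D and E

Both constructions below use the following observation.

**Lemma 4.** *Let $Q_l$ be positive integers such that each $Q_l/Q_{l-1}$ is an integer $\ge2$. Let $\theta\in\mathbb R$, and let $j_l$ be a nearest integer to $Q_l\theta$. If $Q_l/Q_{l-1}$ divides $j_l$ for all large $l$, then $\theta$ is rational.*

*Proof.* For large $l$, the integer $j_lQ_{l-1}/Q_l$ is within $\frac14$ of $Q_{l-1}\theta$, so it equals $j_{l-1}$. Thus $j_l/Q_l$ is eventually constant, and it tends to $\theta$. ∎

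### Theorem D: sufficiency

Choose $0=K_0<K_1<\cdots$ with $d_{K_l}\ge(6\cdot2^l\sqrt{K_l})^{K_l}$ for $l\ge1$. Put $m_k=2^l\sqrt{K_l}$ for $K_{l-1}<k\le K_l$. Then $\sum m_k^{-2}\le\sum4^{-l}<\infty$.

The number of residue classes modulo $d_{K_l}$ that meet $D(m)$ is at most
$$\prod_{k\le K_l}(2m_k+1)\le(3\cdot2^l\sqrt{K_l})^{K_l}\le2^{-K_l}d_{K_l}.$$
So $D(m)$ has density zero, and Theorem B applies.

### Theorem D: sharpness

Fix $M\ge1$. For large $r$, take a prime $P$ with $(M\sqrt r)^r\le P\le2(M\sqrt r)^r$. We claim that there are residues $b_1,\dots,b_r$ modulo $P$ with
$$\sum_{i\le r}\|b_ij/P\|^2>\frac1{100M^2}\qquad\text{whenever }P\nmid j.\tag{5}$$
Choose the $b_i$ independently and uniformly, and put $t=100M^2r$. If $P\nmid j$ and $r$ is large, then
$$\mathbb Ee^{-t\|b_ij/P\|^2}\le1/P+\sqrt{\pi/t}\le2/\sqrt t.$$
So (5) fails with probability at most $Pe^r(2/\sqrt t)^r\le2(e/5)^r<1$. This proves the claim.

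We build an increasing sequence in stages $l=0,1,\dots$, starting with $Q_0=1$. Let $\Sigma_l$ be the sum of the terms chosen before stage $l$. Stage $l$ has two parts.

1. Append multiples of $Q_l$ whose successive differences are $Q_l,2Q_l,\dots,2^{s_l}Q_l$, where $2^{s_l}\ge\Sigma_l$.
2. Choose $r$, $P$ and $b_i$ as above. Append $r$ terms congruent to $Q_lb_1,\dots,Q_lb_r$ modulo $Q_{l+1}:=PQ_l$.

Let $K$ be the number of terms at the end of the stage. All later terms are multiples of $Q_{l+1}$, so $d_K\ge P$. Since $K-r$ is fixed before $r$ is chosen, a large $r$ ensures $d_K^{1/K}/\sqrt K\ge M/2$.

Now let $\theta\in G_2$. By part 1, $\max_{0\le i\le s_l}\|2^iQ_l\theta\|\to0$. Once this maximum is below $\frac14$, it equals $2^{s_l}\|Q_l\theta\|$. Hence $\Sigma_l\|Q_l\theta\|\to0$.

Let $j_l$ be as in Lemma 4, and consider the terms $n_k$ from part 2 of stage $l-1$. Replacing $\theta$ by $j_l/Q_l$ changes the numbers $\|n_k\theta\|$ by a total of at most $\Sigma_l\|Q_l\theta\|$. So the sum in (5) for that stage, with $j=j_l$, tends to $0$. It follows that $Q_l/Q_{l-1}$ divides $j_l$ for large $l$.

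By Lemma 4, $G_2$ is countable, so the sequence is not IP-rigid. Since $M$ was arbitrary, Theorem D is proved. ∎

### Proof of Theorem E

*Construction.* Start with $n_1=Q_0=L_0=1$. Suppose $n_1,\dots,n_{L_l}$ are defined and $Q_l\mid n_{L_l}$. Put $\Sigma_l=\sum_{k\le L_l}n_k$. Choose $K_{l+1}>L_l$ with
$$\sum_{L_l\le k<K_{l+1}}a_k^{-2}\ge\Sigma_l^2,\qquad a_{K_{l+1}-1}\ge3^{l+1}.$$
Following Erdős and Taylor, set
$$n_{k+1}=a_kn_k+Q_l\qquad(L_l\le k<K_{l+1}).\tag{6}$$
Put $Q_{l+1}=n_{K_{l+1}}$. Then $R_{l+1}=Q_{l+1}/Q_l$ is an integer $\ge3^{l+1}$. Put $L_{l+1}=K_{l+1}+R_{l+1}+1$.

For $K_{l+1}<k\le L_{l+1}$, choose $n_k$ with $0\le n_k-a_{k-1}n_{k-1}<Q_{l+1}$ such that, modulo $Q_{l+1}$,
$$n_k\equiv Q_l\quad(k<L_{l+1}),\qquad n_{L_{l+1}}\equiv0.$$
Then $a_k\le n_{k+1}/n_k\le a_k+1$ for all $k$.

*The groups $G_p$.* Let $l\ge1$. The number $\|n_k/Q_l\|$ vanishes for $k=K_l$ and for $k\ge L_l$. It equals $1/R_l$ for the $R_l$ indices in between. Also $\sum_{k<K_l}n_k/Q_l\le2\cdot3^{-l}$. Therefore
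$$\Big(\sum_k\|n_k/Q_l\|^p\Big)^{1/p}\le2\cdot3^{-l}+R_l^{1/p-1}.$$
This is summable in $l$ for every $p>1$. So the distinct points $\sum_{l\ge1}\omega_l/Q_l$, with $\omega_l\in\{0,1\}$, all belong to $\bigcap_{p>1}G_p$.

*Failure of IP-rigidity.* Give weight $\frac12$ to every singleton. Add weight $1/(2R_l)$ to each set $F_{l,r}=\{K_l+1,\dots,K_l+r\}$, for $l\ge1$ and $1\le r\le R_l$. This defines a packing $w$.

Let $\theta\in G(w)$. By (6), for $L_l\le k<K_{l+1}$,
$$\|Q_l\theta\|/a_k\le\|n_k\theta\|+\|n_{k+1}\theta\|.$$
Squaring and summing gives $\Sigma_l^2\|Q_l\theta\|^2\le4\sum_{k\ge L_l}\|n_k\theta\|^2\to0$.

With $j_l$ as in Lemma 4, it follows that $\|n_{F_{l,r}}\theta\|=\|rj_l/R_l\|+o(1)$, uniformly in $r$. Since $E_w(\theta)<\infty$,
$$\frac1{R_l}\sum_{r=1}^{R_l}\|rj_l/R_l\|^2\to0.$$
If $R_l\nmid j_l$, this average is at least $1/(2\pi^2)$, because $\cos(2\pi rj_l/R_l)$ has mean zero. So $R_l\mid j_l$ for large $l$.

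By Lemma 4, $G(w)$ is countable. By Theorem A, the sequence is not IP-rigid. ∎

## 6. Proof of Theorem F

### Convergence

Suppose $\sum\beta_k^2<\infty$, and put $m_k=1/(6\beta_k)$. This sequence is non-decreasing, tends to infinity, and satisfies $\sum m_k^{-2}<\infty$.

For large $K$, the number of integer vectors $(c_1,\dots,c_K)$ with $|c_k|\le m_k$ is at most $(3m_K)^K\le2^{-K}N_K$. For each such vector with $c_K\ne0$ and each integer $z$, we have $\mathbb P(c\cdot n=z)\le1/N_K$. The elements of $D(m)$ that use only indices below a fixed $K_0$ are bounded deterministically. Hence $\mathbb P(z\in D(m))\to0$ as $z\to\infty$.

So for every $L$, the probability that $D(m)$ misses $[z,z+L]$ tends to $1$. Thus $D(m)$ almost surely has long gaps, and Theorem B applies.

### Divergence

It suffices to prove the last assertion of the theorem, since $G_2=\{0\}$ excludes IP-rigidity. Put
$$y_k(\theta)=\max(\|n_k\theta\|,k^{-2}),\qquad\Delta_k(\theta)=\frac{N_k}{k^2}\min_{1\le q\le k^2}\|q\theta\|.$$
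The function $\Delta_k$ is not random.

*Step 1: almost surely, every $\theta\ne0$ with $\|n_k\theta\|\to0$ has $\Delta_k(\theta)\ge2$ for all large $k$.*

Let $a/q$ be a non-integer with $q\le k^2$. At least a third of the residues $z$ modulo $q$ satisfy $\|za/q\|\ge\frac14$. Since $N_j\ge2^{j-1}$, for large $k$ and $j\ge k/2$ we have $\mathbb P(\|n_ja/q\|\ge\frac14)\ge\frac14$.

There are at most $k^4$ such fractions modulo $1$, and $\sum_kk^4(3/4)^{k/4-1}<\infty$. By Borel–Cantelli, almost surely the following holds for all large $k$: each such fraction has an index $j\in[k/2,3k/4]$ with $\|n_ja/q\|\ge\frac14$.

Suppose $\Delta_k(\theta)<2$. Then $|\theta-a/q|<2k^2/N_k$ for some $a$ and some $q\le k^2$. For large $k$ this fraction is not an integer, because $\theta\ne0$. The corresponding index $j$ satisfies
$$\|n_j\theta\|\ge\tfrac14-4k^2N_j/N_k\ge\tfrac14-4k^22^{-k/4}.$$
Since $\|n_j\theta\|\to0$, this can happen for only finitely many $k$.

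*Step 2: if $\Delta_k(\theta)\ge1$, then for all $s>0$,*
$$\mathbb E\,e^{-s\,y_k(\theta)^p}\le20\,s^{-1/p}.\tag{7}$$

Let $k^{-2}\le t\le\frac12$ and $H=\lfloor1/(2t)\rfloor$. The Fejér kernel $\Phi(x)=\sum_{|q|<H}(1-|q|/H)e^{2\pi iqx}$ is non-negative, and it is at least $4H/\pi^2$ when $\|x\|\le t$. For $1\le|q|\le k^2$,
$$|\mathbb Ee^{2\pi iqn_k\theta}|\le\frac1{2N_k\|q\theta\|}\le\frac1{2k^2}.$$
So $\mathbb E\,\Phi(n_k\theta)\le2$, and $\mathbb P(y_k\le t)\le\pi^2/(2H)\le20t$.

The bound $\mathbb P(y_k\le t)\le20t$ is trivial for the other values of $t>0$. Inserting it in
$$\mathbb Ee^{-sy_k^p}=\int_0^\infty e^{-u}\,\mathbb P\big(y_k\le(u/s)^{1/p}\big)\,du$$
gives (7).

*Step 3: a union bound.* Put $\lambda_K=1000^pN_K^{p/K}/K$. Let $\mathcal E_K$ be the event that some multiple $\theta'\in\mathbb T$ of $1/(K^2N_K)$ satisfies both
$$\Delta_k(\theta')\ge1\quad(\sqrt K<k\le K)\qquad\text{and}\qquad\sum_{k\le K}k\,y_k(\theta')^p\le K/\lambda_K.$$

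If $\lambda_K>K$, the event is empty, because $y_1=1$. Otherwise, (7), independence and Markov's inequality give
$$\begin{aligned}\mathbb P(\mathcal E_K)&\le K^2N_K\,e^K\prod_{\sqrt K<k\le K}20(\lambda_Kk)^{-1/p}\\&\le K^{2+2\sqrt K}N_K\,(20e)^K(\lambda_K^KK!)^{-1/p}\\&\le K^{2+2\sqrt K}(20e^2/1000)^K.\end{aligned}$$
In the second line we inserted the factors with $k\le\sqrt K$, each of which is at least $K^{-2}$. In the third we used $K^K/K!\le e^K$. The bound is summable, so almost surely only finitely many $\mathcal E_K$ occur.

*Step 4: conclusion.* Fix an outcome for which the conclusions of Steps 1 and 3 hold, and suppose $0\ne\theta\in G_p$.

For large $K$, take a multiple $\theta'$ of $1/(K^2N_K)$ within $1/(2K^2N_K)$ of $\theta$. By Step 1, $\Delta_k(\theta')\ge1$ for $\sqrt K<k\le K$. Also $y_k(\theta')\le2y_k(\theta)$ for $k\le K$. Since $\mathcal E_K$ does not occur,
$$N_K^{-p/K}\le2000^pK^{-2}\sum_{k\le K}k\,y_k(\theta)^p.$$
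Taking the supremum over $K\ge J$, we get for all large $J$
$$\beta_J^p\le2000^p\sum_k\frac{k\,y_k(\theta)^p}{\max(k,J)^2}.$$
Now $\sum_J\max(k,J)^{-2}\le2/k$ and $\sum_ky_k(\theta)^p<\infty$. Hence $\sum\beta_J^p<\infty$, contrary to the hypothesis. ∎

### Theorem B is strictly stronger than the earlier criteria

Let $S=\{K_1<K_2<\cdots\}$ be any infinite set with infinite complement, however sparse, and let $K_0=0$. Put
$$N_k=2^k\lceil K_l^{3/4}\rceil^{K_l}\qquad(K_{l-1}<k\le K_l).$$
Then $\beta_k\le k^{-3/4}$, so $\sum\beta_k^2<\infty$. On the other hand $\sum_{k\le K_l}\beta_k\ge K_l^{1/4}/4$, so $\sum\beta_k=\infty$. Finally, $\mathbb P(n_k\text{ divides }n_{k+1})\le2/N_k$, which is summable.

Almost surely, therefore, the random sequence satisfies the sufficient condition of Theorem B and is IP-rigid, while

- $G_1=\{0\}$;
- $n_k$ divides $n_{k+1}$ for only finitely many $k$;
- $n_{k+1}/n_k<4$ for every $k\notin S$.

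In the block criterion, the second property forces all but finitely many blocks to be singletons, and the third then makes the series diverge. So none of the sufficient conditions in items 1–3 of the introduction applies.
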